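\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\nn}[1]{(\ref{#1})}
\newcommand{\nd}{\nabla}
\newcommand{\CurlyD}{\mathfrak{D}}
\newcommand{\Ob}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Reals}{\mathbb{R}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ric}{\mathit{Ric}}
\newcommand{\aM}{\widetilde{M}}
\newcommand{\ag}{\tilde{g}}
\newcommand{\aN}{\widetilde{\nabla}}
\newcommand{\aR}{\widetilde{R}}
\newcommand{\aRic}{\widetilde{\Ric}}
\newcommand{\aF}{\widetilde{F}}
\newcommand{\aX}{\widetilde{X}}
\newcommand{\aj}{\tilde{\jmath}}

\begin{document}

\title[Conformal Yang-Mills and the obstruction tensor]{The conformal
Yang-Mills equation and the obstruction tensor on 6-manifolds: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

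\begin{abstract}
Gover, Peterson, and Sleigh introduced a conformally invariant
Yang-Mills type operator $\CurlyD$ on 6-manifolds, and proved that its
value on the tractor connection is the Fefferman-Graham obstruction
tensor. We give a short proof of this theorem, in every signature and
with the exact constant.

The coordinate formula for a divergence shows that $\CurlyD$ is a first
derivative of the ordinary Yang-Mills current on the ambient space. For
the ambient Levi-Civita connection, the contracted Bianchi identity
expresses this current in terms of the ambient Ricci tensor. The theorem
then follows from the definition of the obstruction tensor.
\end{abstract}

\thanks{2020 \textit{Mathematics Subject Classification}. primary: 53C18,
53C07; secondary: 53A55.}

\maketitle

\section{Introduction}\label{IntroSect}

On a 4-manifold, the source-free Yang-Mills equations $\delta_AF_A=0$
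depend on the metric only through its conformal class. A conformal class
also supplies a connection of its own, the tractor connection $\nd^{\cT}$
of Cartan and Thomas \cite{BEG}, and this is Yang-Mills precisely when
the Bach tensor vanishes \cite{Merk,GSS}. In higher even dimensions the
role of the Bach tensor passes to the tensor $\Ob_{ab}$ that obstructs
the existence of a smooth Ricci-flat ambient metric \cite{FG1,FG2}.

Gover, Peterson, and Sleigh \cite{GPS} found the matching gauge theory in
dimension~6. They use an operator $Q_2^A$ of Branson and Gover
\cite{BG1,BG2} to form the conformally invariant action
$\int_M\langle F_A,Q_2^AF_A\rangle$. Its Euler-Lagrange equations are
$\CurlyD A=0$, where
\[
\CurlyD A=\delta_AQ_2^AF_A-[\delta_AF_A,F_A].
\]
Their main result \cite[Theorem~6.1]{GPS} is the identity
\begin{equation}\label{key}
(\CurlyD\nd^{\cT})_c{}^D{}_E=16\,(X_EZ^{Dd}-X^DZ_E{}^d)\,\Ob_{cd},
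\end{equation}
in the tractor notation recalled in Section~\ref{TractorSect}. They prove
it by expanding the left-hand side into tractor components over several
pages, and they complete three of the resulting calculations by computer
algebra.

In this article we obtain \nn{key} by computing one quantity in two ways.
The quantity is the ordinary Yang-Mills current $\aj$ of the Levi-Civita
connection of the 8-dimensional ambient metric. Let $\rho$ be the usual
ambient coordinate, which vanishes along $M$. The ambient Ricci tensor is
$O(\rho^2)$, and its leading coefficient defines $\Ob_{ab}$. By the
contracted Bianchi identity, $\aj$ is therefore $O(\rho)$, with leading
coefficient given by $\Ob_{ab}$. On the other hand, if a connection $A$
on $M$ is extended to the ambient space with vanishing current along $M$,
then
\[
\aj_c=-\tfrac12\rho\,(\CurlyD A)_c+O(\rho^2).
\]
See Proposition~\ref{CurrentProp}. The ambient Levi-Civita connection
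extends $\nd^{\cT}$ (Proposition~\ref{TractorProp}), so comparing the two
coefficients gives \nn{key}. See Theorem~\ref{MainThm}.

Apart from textbook Riemannian geometry, the only result we quote is the
existence of the ambient metric, which is needed to define $\Ob_{ab}$ in
the first place. From \cite{GPS} we take only the definition of
$\CurlyD$. We use no explicit formula for $\Ob_{ab}$ or for the tractor
curvature, and the Weyl, Cotton, and Bach tensors do not appear in the
proof.

The closest earlier work is that of Blitz, Gover, Kopi\'nski, and Waldron
\cite[Theorem~1.3]{BGKW}, who extend \nn{key} to all even dimensions,
working in Riemannian signature. They use the fact that the tractor
connection of a Poincar\'e-Einstein manifold is Yang-Mills. The idea of
explaining \nn{key} by an Einstein condition in higher dimension is thus
theirs. Their theorem concerns a current $k$ which Gover, Latini,
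Waldron, and Zhang \cite{GLWZ} define as the obstruction in a Yang-Mills
boundary problem. To reach \nn{key} by that route, one solves the
boundary problem formally, proves uniqueness up to gauge, and relates the
tractor connection of the 7-dimensional interior, and its current, to the
boundary. One must also identify $k$ with a multiple of $\CurlyD A$. This
is a separate calculation at third order in the defining function
\cite[Theorem~1.11 and Lemma~6.9]{GLWZ}.

The ambient setting removes most of this work. The ambient metric is
smooth and non-degenerate along $M$, so there is no singular boundary
problem and no hypersurface calculus. Its tangent bundle along $M$ is
already the tractor bundle of $M$, so no second tractor connection is
involved. Finally, $\CurlyD$ appears at first order, and in exactly the
form in which it is defined. Proposition~\ref{CurrentProp}, which shows
this, takes the place of all the results from \cite{GLWZ} just listed.

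Several other ingredients are known. The ambient description of
$\nd^{\cT}$ is due to \v{C}ap and Gover \cite{CG}; we verify the part we
need. That the Bianchi identity makes the Levi-Civita connection of an
Einstein metric Yang-Mills is classical \cite[Chapter~16]{Besse}. Gover
and Peterson \cite{GP} recovered $\Ob_{ab}$ from the failure of the
ambient curvature to be harmonic. The operators of \cite{BG1} were
themselves constructed ambiently, and the cancellation in
Proposition~\ref{CurrentProp} is of the kind that produces the conformal
powers of the Laplacian in \cite{GJMS}.

\section{Notation and background}\label{NotationSect}

Until Section~\ref{CommentSect}, $M$ is a smooth 6-manifold with a
conformal structure of any signature. We fix an arbitrary metric $g$ in
the conformal class and use it to trivialise all density bundles. Since
\nn{key} is a local statement, we may take $M$ to be a small coordinate
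chart, with coordinates $x^a$, over which all bundles are trivial.

Our curvature conventions, for every metric, are
\[
(\nd_a\nd_b-\nd_b\nd_a)u^c=R_{ab}{}^c{}_du^d,\qquad
\Ric_{ab}=R_{ca}{}^c{}_b.
\]
The Schouten tensor $P_{ab}$ of $g$ and its trace $J$ are determined by
$\Ric_{ab}=4P_{ab}+Jg_{ab}$. Indices of tensors on $M$ are raised and
lowered with $g$.

\subsection{The ambient metric}\label{AmbientSect}
Let $\aM=\Reals_{>0}\times M\times(-\epsilon,\epsilon)$, with coordinates
$(t,x^a,\rho)$, and identify $M$ with $\{t=1,\ \rho=0\}$. Uppercase
indices refer to $T\aM$. A lowercase Latin index $a,b,c,d$ on an ambient
tensor denotes a component in the $x$-directions.

We quote the following from Fefferman and Graham
\cite[Chapters~2 and~3]{FG2}. There is a smooth family $g_\rho$ of
metrics on $M$ such that the \emph{ambient metric}
\begin{equation}\label{ambient}
\ag=2\rho\,dt^2+2t\,dt\,d\rho+t^2g_\rho,\qquad
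g_\rho=g+2\rho P+O(\rho^2),
\end{equation}
has Ricci tensor of the form
\begin{equation}\label{Ricci}
\aRic_{IK}=r^2S_{IK},\qquad r:=2\rho t^2,
\end{equation}
with $S$ smooth and $g^{ab}S_{ab}=0$ along $M$. The tensor
\begin{equation}\label{ObDef}
\Ob_{ab}:=S_{ab}|_M
\end{equation}
is independent of the choice of such a family, and it is conformally
invariant of weight $-4$. This is the \emph{obstruction tensor}. We have
scaled it as in \cite{GP} and \cite{GPS}. The tensor of \cite{FG2,GH},
whose leading term is the Laplacian of the Bach tensor, is $16\,\Ob_{ab}$.

We write $\aN$ and $\aR$ for the Levi-Civita connection and curvature of
$\ag$, and we use $\ag$ to move indices of ambient tensors. The vector
field $\aX=t\partial_t$ generates the dilations $t\mapsto st$. By
\nn{ambient}, its dual 1-form is $\frac12dr$, so $\aN_I\aX_K$ is
symmetric. Since also $\mathcal{L}_{\aX}\ag=2\ag$, we have
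\begin{equation}\label{Euler}
\aN_Ir=2\aX_I,\qquad \aN_I\aX_K=\ag_{IK}.
\end{equation}

\section{Bundles and connections}\label{ConnectionSect}

Let $A$ be any connection on a vector bundle $V$ over $M$. We write $\nd$
for its coupling to the Levi-Civita connection of $g$, and $F=F_A$ for
its curvature. Thus $F_{ab}=\nd_a\nd_b-\nd_b\nd_a$ on sections of $V$.

\subsection{The operator $\CurlyD$}\label{DSect}
For a 1-form $\alpha$ and a 2-form $\omega$ with values in $\End(V)$, put
\begin{align*}
(d_A\alpha)_{ab}&=\nd_a\alpha_b-\nd_b\alpha_a,&
(\delta_A\omega)_b&=-\nd^a\omega_{ab},\\
(P\#\omega)_{ab}&=P_a{}^c\omega_{cb}+P_b{}^c\omega_{ac},&
[\alpha,\omega]_b&=\alpha^a\omega_{ab}-\omega_{ab}\alpha^a.
\end{align*}
These are the conventions of \cite{GPS}, where the following definition
is made.

\begin{defn}\label{DDef}
Let $Q_2^A\omega:=d_A\delta_A\omega-4P\#\omega+2J\omega$, and let
\[
\CurlyD A:=\delta_AQ_2^AF-[\delta_AF,F].
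\]
\end{defn}

\subsection{An ambient formula for $\CurlyD$}\label{CurrentSect}
Let $A_\rho$ be a smooth family of connections on $V$ with $A_0=A$. In a
frame for $V$ it takes the form
\begin{equation}\label{extension}
d+\theta_a(x,\rho)\,dx^a.
\end{equation}
Read on $\aM$, the same expression defines a connection on the pullback
of $V$. We call this an \emph{ambient extension} of $A$. Let $\aF_{IK}$
be its curvature and let
\[
\aj_K:=\aN^I\aF_{IK}
\]
be its \emph{Yang-Mills current}, where $\aN$ is coupled to the extension.

\begin{prop}\label{CurrentProp}
Suppose that an ambient extension of $A$ satisfies $\aj_c=0$ along $M$.
Then at $t=1$,
\[
\aj_c=-\tfrac12\rho\,(\CurlyD A)_c+O(\rho^2).
\]
\end{prop}

\begin{proof}
The volume density of $\ag$ is $\mu=t^7v\,|\det g|^{1/2}$, where
$v=(\det g_\rho/\det g)^{1/2}$. The coordinate formula for the divergence
of a 2-form gives
\begin{equation}\label{divergence}
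\aj^{\,b}=\mu^{-1}\partial_I(\mu\aF^{Ib})+[\theta_a,\aF^{ab}].
\end{equation}
By \nn{extension} we have $\aF_{ab}=(F_{A_\rho})_{ab}$,
$\aF_{\rho b}=\partial_\rho\theta_b$, and $\aF_{tK}=0$. The non-zero
components of the inverse metric are
\[
\ag^{ab}=t^{-2}g_\rho^{ab},\qquad \ag^{t\rho}=\ag^{\rho t}=t^{-1},\qquad
\ag^{\rho\rho}=-2\rho t^{-2}.
\]
So if we put
\[
H^{ab}:=v\,g_\rho^{ac}g_\rho^{bd}(F_{A_\rho})_{cd},\qquad
\eta^b:=v\,g_\rho^{bc}\,\partial_\rho\theta_c,
\]
both of which are independent of $t$, then
\[
t^7v\,\aF^{ab}=t^3H^{ab},\qquad t^7v\,\aF^{tb}=t^4\eta^b,\qquad
t^7v\,\aF^{\rho b}=-2\rho t^3\eta^b.
\]
At $t=1$, equation \nn{divergence} therefore reads
\begin{equation}\label{current}
v\,\aj^{\,b}=\nd_aH^{ab}+[(A_\rho-A)_a,H^{ab}]
+4\eta^b-2\partial_\rho(\rho\eta^b).
\end{equation}

We expand this to first order in $\rho$. Write
$A_\rho=A+\rho\alpha+O(\rho^2)$. The last two terms of \nn{current} sum to
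$2(\eta^b-\rho\,\partial_\rho\eta^b)$. Here the part linear in $\rho$
cancels, leaving $2\alpha^b+O(\rho^2)$. Next, the $\rho$-derivatives of
$F_{A_\rho}$, $g_\rho^{ab}$, and $v$ at $\rho=0$ are $d_A\alpha$,
$-2P^{ab}$, and $J$, respectively. Hence $H=F+\rho\dot H+O(\rho^2)$, where
\[
\dot H=d_A\alpha-2P\#F+JF.
\]
Thus
\[
v\,\aj^{\,b}=(2\alpha-\delta_AF)^b
-\rho\,\bigl(\delta_A\dot H-[\alpha,F]\bigr)^b+O(\rho^2).
\]
The hypothesis says that $\alpha=\frac12\delta_AF$. Then
$\dot H=\frac12Q_2^AF$, and the coefficient of $\rho$ is
$-\frac12(\CurlyD A)^b$. Dividing by $v=1+O(\rho)$ and lowering the index
with $g_\rho=g+O(\rho)$ completes the proof.
\end{proof}

\section{Application to the tractor connection}\label{ApplicationSect}

\subsection{The standard tractor bundle}\label{TractorSect}
In the scale $g$, the standard tractor bundle of \cite{BEG} is
$\cT=\Reals\oplus TM\oplus\Reals$. The inclusions of the three summands
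are denoted by $Y^D$, $Z^D{}_a$, and $X^D$. Tractor indices are moved with
the tractor metric, for which $X_DY^D=1$, $Z_{Da}Z^D{}_b=g_{ab}$, and all
other pairings vanish. The tractor connection $\nd^{\cT}$, coupled to the
Levi-Civita connection of $g$, is given by
\begin{equation}\label{tractor}
\nd_aX=Z_a,\qquad \nd_aZ_b=-P_{ab}X-g_{ab}Y,\qquad \nd_aY=P_a{}^bZ_b.
\end{equation}
We identify $\cT$ with $T\aM|_M$ by setting
\begin{equation}\label{identify}
X=\partial_t,\qquad Z_a=\partial_a,\qquad Y=\partial_\rho.
\end{equation}
By \nn{ambient} this is an isometry, and $\aX|_M=X$. The next proposition
is a special case of the results of \cite{CG}.

\begin{prop}\label{TractorProp}
The frame \nn{identify} extends to a frame for $T\aM$ in which $\aN$ is
an ambient extension of $\nd^{\cT}$.
\end{prop}

\begin{proof}
Extend each frame vector $e$ first by parallel transport along the
$\rho$-lines in $\{t=1\}$, and then to all $t$ by requiring
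$[\aX,e]=-e$. Let $\theta$ be the connection matrix of $\aN$ in this
frame. Then $\theta(\partial_\rho)=0$ at $t=1$. Also
$\theta(\partial_t)=0$, because $\aN_{\aX}e=\aN_e\aX+[\aX,e]=0$ by
\nn{Euler}. A dilation multiplies both $\ag$ and the frame by constants,
so it preserves $\theta$. Hence $\aN$ has the form \nn{extension}.

Along $M$ we have $\partial_t\ag_{ab}=2g_{ab}$ and
$\partial_\rho\ag_{ab}=2P_{ab}$. With $\Gamma^c_{ab}$ the Christoffel
symbols of $g$, the Koszul formula there gives
\[
\aN_{\partial_a}\partial_t=\partial_a,\qquad
\aN_{\partial_a}\partial_b=\Gamma_{ab}^c\partial_c-P_{ab}\partial_t
-g_{ab}\partial_\rho,\qquad
\aN_{\partial_a}\partial_\rho=P_a{}^b\partial_b.
\]
These are the equations \nn{tractor}, so the connection at $\rho=0$ is
$\nd^{\cT}$.
\end{proof}

\subsection{The obstruction tensor in dimension 6}\label{MainSect}
We can now prove the theorem of Gover, Peterson, and Sleigh.

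\begin{thm}\label{MainThm}
On a conformal 6-manifold of any signature,
\[
(\CurlyD\nd^{\cT})_c{}^D{}_E=16\,(X_EZ^{Dd}-X^DZ_E{}^d)\,\Ob_{cd}
\]
and
\[
\Ob_{ce}=\frac1{32}\,(Y^EZ_{De}-Y_DZ^E{}_e)(\CurlyD\nd^{\cT})_c{}^D{}_E.
\]
In particular, $\CurlyD\nd^{\cT}=0$ if and only if $\Ob_{ab}=0$.
\end{thm}

\begin{proof}
By the contracted second Bianchi identity, the Yang-Mills current of
$\aN$ is
\[
\aj_{KDE}=\aN^I\aR_{IKDE}=\aN_D\aRic_{EK}-\aN_E\aRic_{DK}.
\]
Substituting $\aRic=r^2S$ and using \nn{Euler}, we get
\begin{equation}\label{Bianchi}
\aj_{KDE}=4r\,(\aX_DS_{EK}-\aX_ES_{DK})+O(\rho^2).
\end{equation}
This vanishes along $M$, so by Proposition~\ref{TractorProp} we may apply
Proposition~\ref{CurrentProp} with $A=\nd^{\cT}$. At $t=1$ we have
$r=2\rho$. Comparing the two values of $\rho^{-1}\aj_{cDE}$ along $M$
gives
\begin{equation}\label{almost}
(\CurlyD\nd^{\cT})_{cDE}=16\,(X_ES_{Dc}-X_DS_{Ec}).
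\end{equation}

By \nn{Euler}, $\aN\aX$ is parallel. Thus $\aR_{IK}{}^D{}_E\aX^E=0$, and a
contraction yields $S_{KE}\aX^E=0$. So along $M$ we have $X^DS_{Dc}=0$,
while $Z^D{}_dS_{Dc}=\Ob_{cd}$ by \nn{ObDef}. It follows that
$S_{Dc}=Z_D{}^d\,\Ob_{cd}+X_Ds_c$ for some 1-form $s_c$. The terms
involving $s_c$ cancel in \nn{almost}, and this proves the first formula.
The second follows from it, since
\[
(Y^EZ_{De}-Y_DZ^E{}_e)(X_EZ^{Dd}-X^DZ_E{}^d)=2\delta_e{}^d.\qedhere
\]
\end{proof}

\subsection{A comment on other even dimensions}\label{CommentSect}
The same calculation can be made when $M$ has dimension $n=2m\geq4$. The
ambient metric still has the form \nn{ambient}, with $P$ the Schouten
tensor in dimension $n$. Now $\aRic=r^{m-1}S$, the family $g_\rho$ is
determined by $g$ modulo $O(\rho^m)$, and \nn{ObDef} again defines the
obstruction tensor \cite{FG2}.

The factor $t^7$ in $\mu$ becomes $t^{n+1}$, so the coefficient $4$ in
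\nn{current} becomes $n-2$. The last two terms of \nn{current} then
multiply the $\rho^\ell$-coefficient of $\eta$ by $n-4-2\ell$, which
vanishes only for $\ell=m-2$. The condition $\aj_c=O(\rho^{m-2})$
therefore determines $A_\rho$ recursively modulo $O(\rho^{m-1})$, and the
coefficient $\kappa(A)_c$ of $\rho^{m-2}$ in $\aj_c|_{t=1}$ depends only
on $g$ and $A$. In \nn{Bianchi}, the factor $4r$ becomes $2(m-1)r^{m-2}$
and the error becomes $O(\rho^{m-1})$. Hence
\[
\kappa(\nd^{\cT})_c{}^D{}_E
=-2^{m-1}(m-1)\,(X_EZ^{Dd}-X^DZ_E{}^d)\,\Ob_{cd}.
\]
This is the ambient counterpart of \cite[Theorem~1.3]{BGKW}. For $n=6$ we
have $\kappa(A)=-\frac12\CurlyD A$. For $n=4$ we have
$\kappa(A)=-\delta_AF_A$, and we recover the characterisation of
Bach-flat metrics with which we began.

\begin{thebibliography}{99}

\bibitem{BEG} T.N. Bailey, M.G. Eastwood, and A.R. Gover,
\emph{Thomas's structure bundle for conformal, projective and related
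structures}, Rocky Mountain J. Math. \textbf{24} (1994), 1191--1217.

\bibitem{Besse} A.L. Besse, \emph{Einstein Manifolds}, Springer, Berlin,
1987.

\bibitem{BGKW} S. Blitz, A.R. Gover, J. Kopi\'nski, and A. Waldron,
\emph{Einstein and Yang-Mills implies conformal Yang-Mills},
arXiv:2601.09975.

\bibitem{BG1} T. Branson and A.R. Gover, \emph{Conformally invariant
operators, differential forms, cohomology and a generalisation of
$Q$-curvature}, Comm. Partial Differential Equations \textbf{30} (2005),
1611--1669.

\bibitem{BG2} T. Branson and A.R. Gover, \emph{Pontrjagin forms and
invariant objects related to the $Q$-curvature}, Commun. Contemp. Math.
\textbf{9} (2007), 335--358.

\bibitem{CG} A. \v{C}ap and A.R. Gover, \emph{Standard tractors and the
conformal ambient metric construction}, Ann. Global Anal. Geom.
\textbf{24} (2003), 231--259.

\bibitem{FG1} C. Fefferman and C.R. Graham, \emph{Conformal invariants},
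in: \'Elie Cartan et les math\'ematiques d'aujourd'hui, Ast\'erisque,
hors s\'erie (1985), 95--116.

\bibitem{FG2} C. Fefferman and C.R. Graham, \emph{The Ambient Metric},
Ann. of Math. Stud. \textbf{178}, Princeton University Press, 2012;
arXiv:0710.0919.

\bibitem{GLWZ} A.R. Gover, E. Latini, A. Waldron, and Y. Zhang,
\emph{Conformally compact and higher conformal Yang-Mills equations},
arXiv:2311.11458.

\bibitem{GP} A.R. Gover and L.J. Peterson, \emph{The ambient obstruction
tensor and the conformal deformation complex}, Pacific J. Math.
\textbf{226} (2006), 309--351.

\bibitem{GPS} A.R. Gover, L.J. Peterson, and C. Sleigh, \emph{A
conformally invariant Yang-Mills type energy and equation on
6-manifolds}, arXiv:2107.08515.

\bibitem{GSS} A.R. Gover, P. Somberg, and V. Sou\v{c}ek, \emph{Yang-Mills
detour complexes and conformal geometry}, Comm. Math. Phys. \textbf{278}
(2008), 307--327.

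\bibitem{GH} C.R. Graham and K. Hirachi, \emph{The ambient obstruction
tensor and $Q$-curvature}, IRMA Lect. Math. Theor. Phys. \textbf{8}
(2005), 59--71; arXiv:math/0405068.

\bibitem{GJMS} C.R. Graham, R. Jenne, L.J. Mason, and G.A.J. Sparling,
\emph{Conformally invariant powers of the Laplacian, I: Existence},
J. London Math. Soc. (2) \textbf{46} (1992), 557--565.

\bibitem{Merk} S.A. Merkulov, \emph{The twistor connection and gauge
invariance principle}, Comm. Math. Phys. \textbf{93} (1984), 325--331.

\end{thebibliography}

\end{document}
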